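\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gc}{\G_{\mathrm c}}
\newcommand{\Cc}{C^\infty_{\mathrm c}}
\newcommand{\Sw}{\mathscr{S}}
\newcommand{\Ssc}[1]{S^{#1}_{\mathrm{sc}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\WF}{\mathrm{WF}_{\G^\infty}}
\newcommand{\WFp}{\mathrm{WF}_{\mathrm p}}
\newcommand{\sh}{\operatorname{sh}}
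\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{{\bf Global Fourier integral operator parametrices and exact propagation of singularities for hyperbolic equations with Colombeau symbols}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study first order hyperbolic pseudodifferential equations with slow scale Colombeau symbols depending on time, space and frequency. Assuming moderate $L^2$-bounds and a slow scale bound on the Hamiltonian flow, we represent the solution on the whole time interval by one Fourier integral operator with complex phase. We also prove that a refined wave front set is transported exactly by the flow, which need not converge. For homogeneous principal symbols the bound on the flow is necessary for this. We deduce a formula and the optimal upper bound for the $\G^\infty$-wave front set. Operators of higher order, and flows which violate the bound, are treated as well.\\

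AMS 2020 MSC: 35S30, 46F30; 35A21.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Hyperbolic equations whose coefficients jump or carry point masses can be solved in Colombeau algebras even when they have no distributional solution \cite{O92,Hm04}. The energy method, which gives existence, neither represents the solution nor locates its singularities. We address both questions for the Cauchy problem
\begin{equation}\label{CP}
\begin{split}
D_tu&=a_1(t,x,D_x)u+a_0(t,x,D_x)u,\qquad (t,x)\in[-T,T]\times\R^n,\\
u(0,\cdot)&=u_0.
\end{split}
\end{equation}
Here $a_1$ and $a_0$ are slow scale regular generalised symbols of order $1$ and $0$, and $a_1$ is real. Such symbols arise when singular coefficients are mollified on a slow scale.

For smooth symbols the answer is the theory of Fourier integral operators (FIOs) \cite{DH72}. Garetto and H\"ormann \cite{GH05} proved that the $\G^\infty$-wave front set of a Colombeau solution follows the Hamiltonian flow when the equation is a transport equation with smooth coefficients. Generalised FIOs were introduced in \cite{GHO09,G08} and applied to \eqref{CP} by Garetto and Oberguggenberger \cite{GO14}, whose paper is our starting point. They construct a parametrix when $a_1$ is independent of $x$ \cite[Theorem 3.6, Corollary 3.7]{GO14} and leave the general case open. For transport equations whose Hamiltonian flows converge to a bijection as $\eps\to0$, they bound the wave front set from above by means of the limit flow \cite[Theorem 4.10]{GO14}. They obtain equality when the principal coefficients depend on $t$ only \cite[Proposition 4.12]{GO14}.

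Among related work, Haller \cite{Ha09} bounds the wave front set of a pull-back by a slow scale map, which need not converge; this bears on transport equations. Deguchi and Oberguggenberger \cite{DO16} determine singular supports for one-dimensional and rotationally symmetric wave equations. Glogowatz \cite{Gl18} factorises second order operators with logarithmic slow scale coefficients. Vernaeve \cite{V15} introduces a wave front set consisting of generalised points. To our knowledge, neither a parametrix nor a propagation theorem has been available for \eqref{CP} with a general symbol $a_1(t,x,\xi)$.

We use two hypotheses, stated precisely in Section~\ref{sec_basic}: $(W)$ the propagator has moderate norm on $L^2$; $(F)$ the Hamiltonian flow $\chi_{t,s}$ has a slow scale differential. Both hold in the three results of \cite{GO14} just quoted. We prove the following.
\begin{itemize}
\item[-] Modulo $\G^\infty$, the solution is given on all of $[-T,T]$ by a single FIO with explicit phase and leading symbol (Theorem~\ref{th_par}, Corollary~\ref{cor_par}).
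\item[-] A refined wave front set $\WFp$, which determines $\WF$, satisfies
\[
\WFp\,u(t)=\chi_{t,0}(\WFp\,u_0)
\]
(Theorem~\ref{th_prop}). This yields the smallest relation which bounds $\WF u(t)$ in terms of $\WF u_0$. It also turns the inclusion of \cite[Theorem 4.10]{GO14} into an equality (Corollary~\ref{cor_WF}).
\item[-] For homogeneous $a_1$, condition $(F)$ is necessary for exact propagation. For transport equations it is already necessary for $\G^\infty$-regularity to persist (Theorem~\ref{th_nec}).
\end{itemize}
We add a version for operators of any order (Theorem~\ref{th_high}), and an upper bound which needs only a logarithmic condition on $\partial_xa_1$ and an energy bound (Theorem~\ref{th_pseudo}). We do not know whether this last bound is optimal. Slow scale regularity of the symbols is assumed throughout; without it the coefficients may create singularities of their own \cite{DO16}.

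Two obstacles are specific to generalised symbols. First, caustics may form after a time which tends to $0$ with $\eps$, so that the eikonal equation has no solution on any fixed interval. We therefore use the complex phase of Laptev, Safarov and Vassiliev \cite{LSV94}. Second, $\WF u_0$ does not determine $\WF u(t)$. Following Vernaeve we pass to generalised points, but we test them with wave packets in the manner of C\'ordoba and Fefferman \cite{CF78}. Our packet expansion is that of Hagedorn \cite{Hg80} and of Combescure and Robert \cite{CR12}. The work lies in running these constructions, with control in $\eps$, under $(W)$ and $(F)$ alone.

Section~\ref{sec_basic} fixes the notation and the hypotheses. Section~\ref{sec_packets} propagates wave packets and proves well-posedness. The parametrix is built in Section~\ref{sec_FIO}. Section~\ref{sec_micro} contains the microlocal results and ends with examples.

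\section{Basic notions}\label{sec_basic}
\subsection{Colombeau algebras and generalised symbols}

{\bf Nets.} A net $(r_\eps)_{\eps\in(0,1]}$ is \emph{moderate} if it is $O(\eps^{-N})$ for some $N$, \emph{negligible} if it is $O(\eps^q)$ for all $q$, and \emph{slow scale} if it is $O(\eps^{-\delta})$ for all $\delta>0$. The letter $\omega$ denotes slow scale nets. We write $X\preceq Y$ if $X\le\omega Y$, where $\omega$ may depend on orders of derivatives and similar indices, but not on the variables. Thus $\e^r\preceq1$ if $r=o(\log\frac1\eps)$, which is the case for the nets of slow scale logarithmic type of \cite{GO14}. We work with representatives and usually omit the index $\eps$. Points and times may be nets, and inequalities are meant for small $\eps$.

{\bf Generalised functions.} The algebra $\G_{2,2}(\Omega)$ consists of the nets whose $H^k(\Omega)$-norms are all moderate, modulo those whose norms are all negligible. Its subalgebra $\G^\infty_{2,2}(\Omega)$ is defined by bounds $O(\eps^{-N})$ with $N$ independent of $k$. The compactly supported Colombeau functions form $\Gc(\R^n)\subseteq\G_{2,2}(\R^n)$; we represent them by nets supported in a fixed compact set. We write $\|\cdot\|$ and $\la{\cdot,\cdot}$ for the norm and inner product of $L^2(\R^n)$.

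{\bf The $\G^\infty$-wave front set.} Put $\M=\R^n\times S^{n-1}$ and $[x,\xi]=(x,\xi/|\xi|)$. A point $(x_0,\theta_0)\in\M$ is outside $\WF u$ if there are $\varphi\in\Cc$ with $\varphi(x_0)=1$, a conic neighbourhood $\Gamma$ of $\theta_0$ and $N$ such that $\sup_\Gamma\la{\xi}^l|\widehat{\varphi u}|=O(\eps^{-N})$ for all $l$. If $B$ is a properly supported pseudodifferential operator independent of $\eps$, then $\WF Bu$ lies in $\WF u$ and in the microsupport of $B$. If $Bu\in\G^\infty$, then $\WF u$ lies in the characteristic set of $B$ \cite[Theorems 3.6 and 3.11]{GH05}.

{\bf Slow scale symbols.} Let $I=[-T,T]$. We write $b\in\Ssc m$ if each $b_\eps$ lies in $C^\infty(I,S^m(\R^{2n}))$ and
\[
|\partial_t^j\partial_x^\alpha\partial_\xi^\beta b(t,x,\xi)|\preceq\la{\xi}^{m-|\beta|}\qquad\text{for all }j,\alpha,\beta.
\]
We use the formulae for products and adjoints, Sobolev continuity and the sharp G{\aa}rding inequality \cite[Section 18.1]{HIII}. Their constants are controlled by finitely many seminorms, so they hold in $\Ssc m$ with slow scale constants. A symbol in $\Ssc m$ supported in $|\xi|\le\omega$ belongs to $\Ssc{-\infty}$. We fix a smooth function $0\le\psi\le1$ with $\psi(\xi)=0$ for $|\xi|\le1$ and $\psi(\xi)=1$ for $|\xi|\ge2$.

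\subsection{The Hamiltonian flow and the hypotheses}

Throughout, $a_1\in\Ssc1$ is real, $a_0\in\Ssc0$ and $A=(a_1+a_0)(t,x,D_x)$. The subprincipal symbol is
\[
\sigma=a_0+\tfrac i2\textstyle\sum_j\partial_{x_j}\partial_{\xi_j}a_1.
\]
We call $a_1$ \emph{homogeneous} if it is positively homogeneous of degree $1$ for $|\xi|\ge1$; this is assumed only where stated. For each $\eps$ the operator $D_t-A$ has a propagator $U(t,s)$, bounded on every $H^k$ \cite[Theorem 23.1.2]{HIII}.

The bicharacteristics $z(t)=(x(t),\xi(t))$ and their action $\Theta$ solve
\begin{equation}\label{Ham}
\dot x=-\partial_\xi a_1,\qquad\dot\xi=\partial_xa_1,\qquad\dot\Theta=a_1-\xi\cdot\partial_\xi a_1,
\end{equation}
with $\Theta=0$ at the initial time. The flow is $\chi_{t,s}(y,\eta)=(x_{t,s},\xi_{t,s})$. Tangent vectors at $z=(x,\xi)$ are measured by
\[
|(\delta x,\delta\xi)|_z^2=\la{\xi}|\delta x|^2+\la{\xi}^{-1}|\delta\xi|^2,
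\]
and $\|d\chi_{t,s}(z)\|$ is the corresponding operator norm. Since $d\chi_{t,s}$ is symplectic, its inverse has the same norm. Our hypotheses are:
\begin{itemize}
\item[$(W)$] there is $N$ such that $\|U(t,s)\|_{L^2\to L^2}\le\eps^{-N}$ for all $s,t\in I$;
\item[$(F)$] there is a slow scale net $\mu\ge1$ such that, for $s,t\in I$ and $|\eta|\ge\mu$,
\[
\|d\chi_{t,s}(y,\eta)\|\le\mu,\qquad\mu^{-1}\le\la{\xi_{t,s}}/\la{\eta}\le\mu.
\]
\end{itemize}

\begin{remark}\label{rem_hyp}
By Gronwall's inequality, $(W)$ holds if $\int_I\|A-A^*\|_{L^2\to L^2}\,dt=O(\log\frac1\eps)$. This is the estimate behind the existence theorem of \cite{Hm04} used in \cite{GO14}. Likewise $(F)$ holds in each of the following cases.
\begin{itemize}
\item[(a)] $\int_I\sup_{x,\xi}\big(\la{\xi}^{-1}(|\partial_xa_1|+|\partial_x^2a_1|)+|\partial_x\partial_\xi a_1|+\la{\xi}|\partial_\xi^2a_1|\big)dt=o(\log\frac1\eps)$.
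\item[(b)] $a_1$ is independent of $x$. Then $\chi_{t,s}(y,\eta)=(y-\int_s^t\partial_\xi a_1(t',\eta)\,dt',\eta)$.
\item[(c)] $a_1=\sum_ja_{1,j}(t,x)\xi_j$, and the flow $\gamma_{t,s}$ of $\dot x_j=-a_{1,j}$ satisfies $|d\gamma_{t,s}|\preceq1$. Indeed, $\chi_{t,s}=(\gamma_{t,s},(d\gamma_{t,s})^{-\top}\eta)$, and $|d^2\gamma_{t,s}|\preceq1$ by Duhamel's formula. This case occurs if $\int_I\sup_x|\partial_xa_{1,j}|\,dt=o(\log\frac1\eps)$ for all $j$.
\end{itemize}
Cases (b) and (c) contain the situations of \cite[Theorem 3.6]{GO14} and \cite[Theorem 4.10]{GO14}, respectively.
\end{remark}

A net of bicharacteristics is \emph{tame} if $\la{\xi(t)}\preceq\la{\xi(s)}$ and $\|d\chi_{t,s}(z(s))\|\preceq1$ for all $s,t\in I$. Under $(F)$, every bicharacteristic which meets $\{|\xi|\ge\mu\}$ is tame, with uniform bounds. Let $\lambda$ be one of the values $\la{\xi(t)}$ on a tame bicharacteristic and let $\Lambda(x,\xi)=(\lambda^{1/2}x,\lambda^{-1/2}\xi)$. Then
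\begin{equation}\label{L}
L(t,s):=\Lambda\,d\chi_{t,s}(z(s))\,\Lambda^{-1}\quad\text{is symplectic, and}\quad|L(t,s)|\preceq1.
\end{equation}

\begin{lemma}\label{lem_flow}
Assume $(F)$. On $|\eta|\ge\mu$, uniformly in $s$, the function $x_{t,s}-y$ satisfies the estimates of $\Ssc0$, and $\xi_{t,s}$ and $\Theta$ satisfy those of $\Ssc1$.
\end{lemma}
\begin{proof}
Freeze $\lambda=\la{\eta}$ and use the coordinates $(x,\xi/\lambda)$. In these coordinates all derivatives of the vector field \eqref{Ham} are $\preceq1$ along the trajectory, and the variational equation has the fundamental matrix $L$. A derivative of order $k\ge2$ with respect to the initial point solves the variational equation with a source term that is polynomial in derivatives of lower order. By Duhamel's formula and induction it is $\preceq1$. The $t$-derivatives and $\Theta$ are then estimated from \eqref{Ham}.
\end{proof}

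\section{Wave packets and well-posedness}\label{sec_packets}
\subsection{Propagation of a wave packet}

For $z=(x_0,\xi_0)$ and $\lambda\ge1$ define the unitary operators
\[
\T^\lambda_zf(x)=\lambda^{n/4}\e^{i(x-x_0)\cdot\xi_0}f(\lambda^{1/2}(x-x_0)),\qquad\T_z=\T_z^{\la{\xi_0}}.
\]
On $\Sw(\R^n_X)$ we use the norms $|f|_k=\sum_{|\alpha+\beta|\le k}\|X^\alpha D^\beta f\|$. Below, $k'$ is an integer depending only on the indices present.

\begin{lemma}\label{lem_Taylor}
Let $b\in\Ssc m$ and $\lambda\preceq\la{\xi_0}\preceq\lambda$, and put $b_z(X,\Xi)=b(x_0+\lambda^{-1/2}X,\xi_0+\lambda^{1/2}\Xi)$. Then $b(x,D)\T_z^\lambda=\T_z^\lambda b_z(X,D)$. The Taylor coefficients of degree $j$ of $b_z$ at $0$ are $\preceq\lambda^{m-j/2}$. If $r_K$ is $b_z$ minus its Taylor terms of degree less than $K$, then
\[
|r_K(X,D)f|_k\preceq\lambda^{m-K/2}|f|_{k'}.
\]
\end{lemma}
\begin{proof}
The identity follows from Fourier inversion. Let $\rho=\max(\lambda/\la{\xi_0},\la{\xi_0}/\lambda)$. Distinguishing whether or not $\lambda^{1/2}|\Xi|\le\la{\xi_0}/2$, we find
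\[
(2\rho\la{\Xi})^{-2}\le\lambda^{-1}\la{\xi_0+\lambda^{1/2}\Xi}\le(2\rho\la{\Xi})^2.
\]
Hence $|\partial_X^\alpha\partial_\Xi^\beta b_z|\preceq\lambda^{m-|\alpha+\beta|/2}\la{\Xi}^{2|m|+2|\beta|}$. By Taylor's formula, every derivative of $r_K$ is $\preceq\lambda^{m-K/2}\la{X}^K\la{\Xi}^{C}$, where $C$ depends on the order of the derivative. Now integrate by parts in $\Xi$ in $\int\e^{iX\cdot\Xi}r_K\hat f\,d\Xi$.
\end{proof}

Let $z(t)$ be tame and $\lambda=\la{\xi(s)}$. Expand $a_1$ to degree $K+1$ and $a_0$ to degree $K-1$. By \eqref{Ham}, the constant and linear terms of $a_1$ cancel the terms produced when $D_t$ falls on $\e^{i\Theta}\T^\lambda_{z(t)}$. Therefore
\begin{equation}\label{conj}
(D_t-A)\,\e^{i\Theta}\T^\lambda_{z(t)}f=\e^{i\Theta}\T^\lambda_{z(t)}\Big(D_t-Q-\sigma-\sum_{j=1}^{K-1}\lambda^{-j/2}P_j-R_K\Big)f.
\end{equation}
Here $\sigma=\sigma(t,z(t))$, the $P_j$ are polynomials in $X,D$ with coefficients $\preceq1$, and $|R_Kf|_k\preceq\lambda^{-K/2}|f|_{k'}$. Moreover
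\[
Q=\tfrac12\mathsf AX\cdot X+\tfrac12\textstyle\sum_{j,k}\mathsf C_{jk}(X_jD_k+D_kX_j)+\tfrac12\mathsf ED\cdot D,
\]
with $\mathsf A=\lambda^{-1}\partial_x^2a_1$, $\mathsf C_{jk}=\partial_{x_j}\partial_{\xi_k}a_1$ and $\mathsf E=\lambda\partial_\xi^2a_1$ taken at $(t,z(t))$.

\begin{proposition}\label{prop_packet}
Let $z(t)$ be tame, $\lambda=\la{\xi(s)}$ and $c(t)=\exp\big(i\int_s^t\sigma(t',z(t'))\,dt'\big)$. For $K\ge1$ and $f\in\Sw$ there is $f_K(t)\in\Sw$ with $f_K(s)=f$ such that $v=c\,\e^{i\Theta}\T^\lambda_{z(t)}f_K$ satisfies
\[
|f_K(t)|_k\preceq|f|_{k'},\qquad\big|\|f_K(t)\|-\|f\|\big|\preceq\lambda^{-1/2}|f|_{k'},
\]
\[
\|(D_t-A)v(t)\|\preceq|c(t)|\,\lambda^{-K/2}|f|_{k'}.
\]
\end{proposition}
\begin{proof}
The quadratic operator $Q$ has a unitary propagator $M(t,s)$ which preserves $\Sw$, and $M^{-1}(X,D)M=L(t,s)(X,D)$ \cite[Chapter 3]{CR12}. By \eqref{L}, $|M(t,s)f|_k\preceq|f|_k$. Put $g_0=M(t,s)f$ and
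\[
g_j(t)=i\int_s^tM(t,t')\sum_{l=1}^jP_l(t')g_{j-l}(t')\,dt'.
\]
Then $|g_j|_k\preceq|f|_{k'}$, and \eqref{conj} shows that $f_K=\sum_{j<K}\lambda^{-j/2}g_j$ has the stated properties.
\end{proof}

\begin{corollary}\label{cor_amp}
Assume $(W)$ and $(F)$. After enlarging $\mu$, we have $|c(t)|\le4\eps^{-N}$ for all $s,t\in I$ and all bicharacteristics with $|\xi(s)|\ge\mu$.
\end{corollary}
\begin{proof}
First let $|\xi(s)|\ge\eps^{-1/k}$. Fix $f$ with $\|f\|=1$ and put $m=\max_I|c|$. Since $\|v(t)\|\ge|c(t)|/2$, Duhamel's formula gives
\[
m/2\le\eps^{-N}+\omega\,\eps^{-N}\lambda^{-K/2}m.
\]
If $K$ is large, this implies $m\le4\eps^{-N}$ for $\eps\le\eps_k$. We may assume $\eps_k\downarrow0$. The net equal to $\eps^{-1/k}$ on $(\eps_{k+1},\eps_k]$ is slow scale, and we add it to $\mu$.
\end{proof}

From now on $\mu$ is enlarged in this way whenever $(W)$ and $(F)$ are assumed.

\subsection{Well-posedness and regularity}

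\begin{theorem}\label{th_wp}
Assume $(W)$ and $(F)$. Then $\|U(t,s)\|_{H^k\to H^k}\preceq\eps^{-2N}$ for all $k\in\N$. Consequently the problem $(D_t-A)u=h$, $u(0)=u_0$, with data in $\G_{2,2}$, has a unique solution in $\G_{2,2}((-T,T)\times\R^n)$. If the data lie in $\G^\infty_{2,2}$, so does $u$.
\end{theorem}
\begin{proof}
We use Egorov's construction. Let $\dot q$ denote the derivative of a symbol along \eqref{Ham}. For $q\in\Ssc m$, the commutator $[D_t-A,q(t,x,D)]$ has the symbol $-i\dot q$ modulo $\Ssc{m-1}$.

Fix $s$ and put $\vartheta(t,z)=\psi(\xi_{s,t}(z)/2\mu^2)$. Then $\dot\vartheta=0$, and bicharacteristics in the support of $\vartheta$ stay in $|\xi|\ge\mu$. By Lemma~\ref{lem_flow} and $(F)$, $\vartheta\in\Ssc0$ and $1-\vartheta\in\Ssc{-\infty}$. Also $q_0=\vartheta\la{\xi_{s,t}}^k$ lies in $\Ssc k$, and $\dot q_0=0$. For $r\in\Ssc m$, the symbol
\[
q(t,z)=\vartheta(t,z)\int_s^tr(t',\chi_{t',t}z)\,dt'
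\]
lies in $\Ssc m$ and solves $\dot q=r$ modulo $\Ssc{-\infty}$. (The $t$-derivatives of these symbols are read off from their transport equations.) After $k-1$ such corrections we obtain an operator $E(t)$ with symbol in $q_0+\Ssc{k-1}$ such that $[D_t-A,E]$ has its symbol in $\Ssc0$. For $u(t)=U(t,s)v$, Duhamel's formula and $(W)$ give
\[
\|E(t)u(t)\|\preceq\eps^{-N}\|v\|_{H^k}+\eps^{-2N}\|v\|.
\]
Composing $E$ with the operator whose symbol is $\vartheta\la{\xi}^k\la{\xi_{s,t}}^{-k}\in\Ssc0$ shows that $\|u\|_{H^k}\preceq\|Eu\|+\|u\|_{H^{k-1}}$. Induction on $k$ proves the bound. The other assertions follow from Duhamel's formula, the $t$-derivatives being estimated from the equation.
\end{proof}

\section{A global FIO parametrix}\label{sec_FIO}

In this section $(W)$ and $(F)$ are assumed. We write $(x_t,\xi_t)=\chi_{t,0}(y,\eta)$ and
\[
\lambda=\la{\eta},\qquad w=x-x_t,\qquad X=\lambda^{1/2}w,\qquad c=\exp\Big(i\int_0^t\sigma(t',x_{t'},\xi_{t'})\,dt'\Big).
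\]

\subsection{The generalised phase function}

Define
\begin{equation}\label{phase}
\phi(t,x,y,\eta)=\Theta+\xi_t\cdot w+\tfrac i2\lambda|w|^2.
\end{equation}
When $a_1$ is independent of $x$, its real part is the phase $(x-y)\cdot\eta+\int_0^ta_1(t',\eta)\,dt'$ of \cite{GO14}. Introduce the matrices $\mathsf B=\lambda\partial_\eta x_t$, $\mathsf D=\partial_\eta\xi_t$ and $Z=\mathsf D-i\mathsf B$.

\begin{proposition}\label{prop_phase}
On $|\eta|\ge\mu$, the entries of $Z^{\pm1}$ and the functions $(\det Z)^{\pm1/2}$, continued from the value $1$ at $t=0$, satisfy the estimates of $\Ssc0$. Moreover
\begin{equation}\label{grad}
\nabla_\eta\phi=Z^\top w+\tfrac i2|w|^2\nabla\lambda,\qquad\nabla_y\phi=-\eta+(\partial_y\xi_t-i\lambda\partial_yx_t)^\top w.
\end{equation}
\end{proposition}
\begin{proof}
As $L=L(t,0)$ is symplectic, $\mathsf B^\top\mathsf D$ is symmetric. So $Z^*Z=\mathsf D^\top\mathsf D+\mathsf B^\top\mathsf B$, that is, $|Zv|=|L(0,v)|\ge|v|/|L|$. The first assertion now follows from Lemma~\ref{lem_flow}. At fixed $t$ we have $d\Theta=\xi_t\cdot dx_t-\eta\cdot dy$, because both sides vanish at $t=0$ and have the same $t$-derivative. This gives \eqref{grad}.
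\end{proof}

Let $\cP^m$ be the space of polynomials in $X$ with coefficients $c\,q(t,y,\eta)$, where $q\in\Ssc m$ is supported in $|\eta|\ge\mu$. Let $\cP^m_0$ be the subspace of polynomials of degree $0$. The exponent of $c$ satisfies the estimates of $\Ssc0$, so derivatives act on the coefficients as they do on symbols. By Corollary~\ref{cor_amp}, the elements of $\cP^m_0$ are \emph{regular} symbols: all their $S^m$-seminorms are $O(\eps^{-N-1})$. For $p\in\cP^m$ and $u_0\in\Gc(\R^n)$ put
\[
F_\phi(p)u_0(t,x)=(2\pi)^{-n}\int\Big(\int\e^{i\phi}p\,u_0(y)\,dy\Big)d\eta.
\]

To see that this converges, use \eqref{grad} to write
\[
\e^{i\phi}=|\eta|^{-2}\eta\cdot\big(i\nabla_y+(\partial_y\xi_t-i\lambda\partial_yx_t)^\top w\big)\e^{i\phi}.
\]
Since $\partial_y$ maps $\cP^m$ to $\cP^{m+1/2}$, each integration by parts in $y$ lowers the order of $p$ by $1/2$, at the cost of one derivative of $u_0$. A derivative of $\e^{i\phi}p$ in $t$ or $x$ raises the order by at most $1$, and $|\e^{i\phi}|=\e^{-|X|^2/2}$. Hence the inner integral decreases rapidly in $\eta$ in every $H^k$-norm, and $F_\phi(p)$ maps $\Gc$ into $\G_{2,2}$. In particular we may apply $D_t-A$ under the integrals and integrate by parts in $\eta$.

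We call an operator $R$ \emph{$l$-regularising} if
\[
\|\partial_t^j\partial_x^\alpha Ru_0(t)\|\preceq\eps^{-N}\|u_0\|_{L^1}\qquad\text{for }j+|\alpha|\le l,\ t\in I.
\]
By Minkowski's inequality, $F_\phi(p)$ is $l$-regularising if $m<-n-l$. We write $R\sim\sum_kR_k$ if, for every $l$, the difference between $R$ and each sufficiently long partial sum is $l$-regularising.

\subsection{The transport equations}

\begin{lemma}\label{lem_red}
For $p\in\cP^m$ there is $p'\in\cP^{m-1/2}$ such that
\begin{equation}\label{red}
F_\phi(X_jp)=F_\phi\Big(-i\sum_k(\mathsf BZ^{-1})_{kj}\partial_{X_k}p\Big)+F_\phi(p').
\end{equation}
Hence $F_\phi(p)\sim\sum_kF_\phi(p_k)$, where $p_k\in\cP_0^{m-k/2}$ depends linearly on $p$.
\end{lemma}
\begin{proof}
By \eqref{grad},
\[
X_j=\lambda^{1/2}\sum_l(Z^{-1})_{lj}\big(\partial_{\eta_l}\phi-\tfrac i2\lambda^{-1}|X|^2\partial_{\eta_l}\lambda\big).
\]
The second term contributes to $p'$. In the first we integrate by parts in $\eta_l$, using $\partial_{\eta_l}X_k=-\lambda^{-1/2}\mathsf B_{kl}+\frac12\lambda^{-1}(\partial_{\eta_l}\lambda)X_k$. The term containing $\mathsf B$ gives the sum in \eqref{red}, and all other terms lie in $\cP^{m-1/2}$. By induction on the degree, \eqref{red} replaces $p$ by an element of $\cP^m_0$ plus one of $\cP^{m-1/2}$. Repeating this yields the expansion.
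\end{proof}

\begin{proposition}\label{prop_transp}
There are linear maps $\cL_k:\cP^m_0\to\cP_0^{m-k/2}$ such that
\[
(D_t-A)F_\phi(b)\sim\sum_kF_\phi(\cL_kb),\qquad\cL_0=D_t-\sigma-\tfrac12D_t\log\det Z.
\]
\end{proposition}
\begin{proof}
With $g=\e^{-|X|^2/2}$ we have $\e^{i\phi}b=\lambda^{-n/4}\e^{i\Theta}\T^\lambda_{(x_t,\xi_t)}(bg)$, so \eqref{conj} applies. The terms $\lambda^{-j/2}b\,g^{-1}P_jg$ lie in $\cP^{m-j/2}$.

Differentiating $a_1(t,x_t+\lambda^{-1/2}X,\xi_t+\lambda^{1/2}\Xi)$ in $t$ replaces $a_1$ by $\partial_ta_1+\dot x_t\cdot\partial_xa_1+\dot\xi_t\cdot\partial_\xi a_1$. This expression obeys the same bounds in Lemma~\ref{lem_Taylor}, and the same holds for $a_0$ and for higher derivatives. Thus $|\partial_t^jR_Kg|_k\preceq\lambda^{-K/2}$. By Minkowski's inequality, the contribution of $R_K$ is $l$-regularising for large $K$. Lemma~\ref{lem_red} now gives the expansion.

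It remains to find $\cL_0$. A direct computation gives
\[
g^{-1}Qg=\tfrac12\mathsf WX\cdot X+\tfrac12\tr(\mathsf E-i\mathsf C),\qquad\mathsf W=\mathsf A+i\mathsf C+i\mathsf C^\top-\mathsf E.
\]
To leading order, \eqref{red} replaces $\frac12\mathsf WX\cdot X$ by $-\frac i2\tr(\mathsf W\mathsf BZ^{-1})$. The variational equations are $\dot{\mathsf B}=-\mathsf C^\top\mathsf B-\mathsf E\mathsf D$ and $\dot{\mathsf D}=\mathsf A\mathsf B+\mathsf C\mathsf D$. They give $\dot Z=\mathsf W\mathsf B+(\mathsf C+i\mathsf E)Z$, and therefore
\[
-\tfrac i2\tr(\mathsf W\mathsf BZ^{-1})+\tfrac12\tr(\mathsf E-i\mathsf C)=-\tfrac i2\tr(\dot ZZ^{-1})=\tfrac12D_t\log\det Z.\qedhere
\]
\end{proof}

\subsection{Construction of the parametrix and solution formula}

\begin{theorem}\label{th_par}
Assume $(W)$ and $(F)$. There is a regular symbol $b(t,y,\eta)$ of order $0$, equal to
\[
\psi(\eta/\mu)\,(\det Z)^{1/2}\exp\Big(i\int_0^t\sigma(t',x_{t'},\xi_{t'})\,dt'\Big)
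\]
modulo regular symbols of order $-1/2$, such that for all $u_0\in\Gc(\R^n)$
\[
(D_t-A)F_\phi(b)u_0\in\G^\infty_{2,2}((-T,T)\times\R^n),\qquad F_\phi(b)u_0|_{t=0}-u_0\in\G^\infty_{2,2}(\R^n).
\]
\end{theorem}
\begin{proof}
At $t=0$ we have $w=x-y$, and we use the classical formula (cf.\ \cite{Sj82})
\begin{equation}\label{id}
u_0(x)=(2\pi)^{-n}\iint\e^{i\phi(0,x,y,\eta)}\big(1+\tfrac i2w\cdot\nabla\lambda\big)u_0(y)\,dy\,d\eta.
\end{equation}
To check it, put $e_\theta=\exp(iw\cdot\eta-\theta\lambda|w|^2/2)$ for $0\le\theta\le1$. Then
\[
\partial_\theta\big(e_\theta(1+\tfrac i2\theta\,w\cdot\nabla\lambda)\big)=\tfrac i2w\cdot\nabla_\eta(\lambda e_\theta).
\]
After integration against $u_0(y)\,dy$, all terms decrease rapidly in $\eta$, uniformly in $\theta$. So the double integral is independent of $\theta$, and at $\theta=0$ it is the Fourier inversion formula.

Insert the factor $\psi(\eta/\mu)$ into \eqref{id}. At $t=0$ the error is $l$-regularising for every $l$, because its amplitude is supported in $|\eta|\le2\mu$. Lemma~\ref{lem_red} then gives $\mathrm{Id}\sim\sum_kF_\phi(\beta_k)$ at $t=0$, with $\beta_0=\psi(\eta/\mu)$ and $\beta_k\in\Ssc{-k/2}$ supported in $|\eta|\ge\mu$.

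The function $\kappa=c\,(\det Z)^{1/2}$ satisfies $\cL_0\kappa=0$ and equals $1$ at $t=0$. Hence the transport equations $\sum_{j=0}^k\cL_jb_{k-j}=0$, $b_k|_{t=0}=\beta_k$, have the solutions
\[
b_k=\kappa\Big(\beta_k-i\int_0^t\kappa^{-1}\sum_{j=1}^k\cL_jb_{k-j}\,dt'\Big)\in\cP_0^{-k/2}.
\]
The factor $c$ cancels in the integrand, so no further power of $\eps$ is lost.

Put $b=\sum_k\psi(\eta/\rho_k)b_k$. Here $\rho_k\ge k+1$ is a slow scale net, so large that the first $k$ seminorms of $\psi(\eta/\rho_k)b_k/c$ in $C^\infty(I,S^{(1-k)/2})$ are at most $2^{-k}$. Then $b-\sum_{k<K}b_k\in\cP_0^{-K/2}$ for every $K$. By Proposition~\ref{prop_transp}, the operators $(D_t-A)F_\phi(b)$ and $F_\phi(b)|_{t=0}-\mathrm{Id}$ are $l$-regularising for every $l$. Since $\|u_0\|_{L^1}$ is moderate, the theorem follows.
\end{proof}

\begin{corollary}\label{cor_par}
Assume $(W)$ and $(F)$, and let $u_0\in\Gc(\R^n)$. The solution of \eqref{CP} equals $F_\phi(b)u_0$ modulo $\G^\infty_{2,2}((-T,T)\times\R^n)$.
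\end{corollary}
\begin{proof}
Apply Theorem~\ref{th_wp} to the difference.
\end{proof}

\section{Microlocal analysis of the solution}\label{sec_micro}
\subsection{The packet wave front set}

A \emph{fast point} is a net $z=(x,\xi)$ with $|\xi|\ge\eps^{-\delta}$ for some $\delta>0$. A net $f$ in $\Sw$ is \emph{bounded} if $|f|_k=O(1)$ for all $k$.

\begin{definition}
Let $u$ be a net with moderate $L^2$-norm. Its \emph{packet wave front set} $\WFp\,u$ is the set of fast points $z$ such that $\la{u,\T_zf}$ is not negligible for some bounded net $f$. The \emph{shadow} $\sh\Sigma$ of a set $\Sigma$ of fast points is the closure in $\M$ of the set of those limits $\lim_{\eps\to0}[z_\eps]$, $z\in\Sigma$, which exist.
\end{definition}

Adding a negligible net to $u$ does not change $\WFp\,u$. If $z\in\WFp\,u$, then $|\la{u,\T_zf}|\ge\eps^q$ for some $q$ along a sequence $\eps_j\to0$, which we call a \emph{witness}. Every fast point that agrees with $z$ on a subsequence of a witness also lies in $\WFp\,u$. The next result is the analogue of Vernaeve's consistency theorem \cite{V15}.

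\begin{proposition}\label{prop_sh}
For $u\in\G_{2,2}(\R^n)$ we have $\WF u=\sh\WFp\,u$.
\end{proposition}
\begin{proof}
Let $(x_0,\theta_0)\notin\WF u$, with $\varphi,\Gamma,N$ as in the definition. Let $z=(x,\xi)$ be a fast point with $[z]\to(x_0,\theta_0)$, put $\lambda=\la{\xi}$, and let $f$ be bounded. Choose $\varphi_1\in\Cc(\{\varphi\neq0\})$ equal to $1$ near $x_0$. Then
\[
\T_zf=\bar\varphi\,\T_z\tilde f+(1-\varphi_1)\T_zf
\]
with $\tilde f$ bounded, and the last term is $O(\lambda^{-l})$ in $L^2$ for all $l$. For small fixed $\varrho>0$, the ball of radius $\varrho\lambda$ about $\xi$ lies in $\Gamma$. On this ball $\widehat{\varphi u}=O(\eps^{-N}\lambda^{-l})$. Outside it, the Fourier transform of $\T_z\tilde f$ is $O(\lambda^{-l})$ in $L^2$. By Parseval's identity $\la{u,\T_zf}$ is negligible. Since $\WF u$ is closed, $\sh\WFp\,u\subseteq\WF u$.

Conversely, let $K$ be a compact neighbourhood of $(x_0,\theta_0)$ which misses $\sh\WFp\,u$. No fast point with $[z]\in K$ lies in $\WFp\,u$, since otherwise $[z]$ would converge on a subsequence of a witness. Take real $\varphi,g\in\Cc$, supported close to $x_0$ and $0$ respectively, with $\varphi(x_0)=1$ and $\int g=1$. With $\lambda=\la{\xi}$,
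\[
\widehat{\varphi u}(\xi)=\lambda^{n/4}\int\e^{-iy\cdot\xi}\la{u,\T_{(y,\xi)}f_{y,\xi}}\,dy,\qquad f_{y,\xi}(X)=g(X)\varphi(y+\lambda^{-1/2}X).
\]
The $f_{y,\xi}$ form a bounded family, and only $y$ close to $x_0$ contribute. Let $\Gamma$ be a narrow cone about $\theta_0$. Choosing nearly maximising points, we see that for each $\delta>0$ the supremum of $\lambda^{-n/4}|\widehat{\varphi u}|$ over $\Gamma\cap\{|\xi|\ge\eps^{-\delta}\}$ is negligible. Since $\sup\lambda^{2l+n/4}|\widehat{\varphi u}|$ is moderate, the geometric mean $\lambda^l|\widehat{\varphi u}|$ is negligible on that set too. Take $\delta=1/l$. For $|\xi|\le\eps^{-\delta}$ we have $\lambda^l|\widehat{\varphi u}|\le C_l\eps^{-1}\|u\|$. Thus $(x_0,\theta_0)\notin\WF u$.
\end{proof}

\subsection{Propagation along the Hamiltonian flow}

We begin with a statement whose hypotheses concern a single bicharacteristic.

\begin{proposition}\label{prop_dual}
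Let $z(t)$ be a tame net of bicharacteristics with $z(0)$ fast, and assume
\begin{equation}\label{Im}
\sup_{s,t\in I}\Big|\int_s^t\operatorname{Im}\sigma(t',z(t'))\,dt'\Big|=O(\log\tfrac1\eps).
\end{equation}
Let $(D_t-A)u=h$, with $\sup_I(\|u\|+\|h\|)$ moderate and $z(t)\notin\WFp\,h(t)$ for every net of times $t$. Then, for all nets of times $s$ and $t$,
\[
z(s)\in\WFp\,u(s)\iff z(t)\in\WFp\,u(t).
\]
\end{proposition}
\begin{proof}
Suppose $z(s)\notin\WFp\,u(s)$, and let $f$ be bounded. The operator $A^*$ has the same principal part $a_1$, and its subprincipal symbol is $\bar\sigma$ modulo $\Ssc{-1}$. Apply Proposition~\ref{prop_packet} to $A^*$ with initial time $t$. We obtain $v$ with $v(t)=\T_{z(t)}f$, and its factor $c$ is moderate by \eqref{Im}. A slow scale change of $\lambda$ costs only slow scale factors in the norms $|\cdot|_k$. Hence there is $N_1$, independent of $K$, such that
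\[
v(t')=\eps^{-N_1}\T_{z(t')}\tilde f(t'),\qquad\|(D_{t'}-A^*)v\|\le\eps^{-N_1}\lambda^{-K/2},
\]
with $\tilde f(t')$ bounded uniformly in $t'$. Now
\[
\la{u(t),\T_{z(t)}f}=\la{u(s),v(s)}+i\int_s^t\big(\la{h,v}-\la{u,(D_{t'}-A^*)v}\big)\,dt'.
\]
The first term on the right is negligible. So is $\max_{t'}|\la{h,v}|$, as we see by taking the maximising times as a net. The remaining term is $O(\eps^{-N_2}\lambda^{-K/2})$ with $N_2$ independent of $K$. Since $\lambda\ge\eps^{-\delta}$ and $K$ is arbitrary, the left-hand side is negligible. The roles of $s$ and $t$ are symmetric.
\end{proof}

\begin{theorem}\label{th_prop}
Assume $(W)$ and $(F)$. For all nets of times $s,t\in I$ and all $v\in\G_{2,2}(\R^n)$,
\begin{equation}\label{exact}
\WFp\,(U(t,s)v)=\chi_{t,s}(\WFp\,v).
\end{equation}
In particular, the solution of \eqref{CP} satisfies $\WF u(t)=\sh\chi_{t,0}(\WFp\,u_0)$.
\end{theorem}
\begin{proof}
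By $(F)$, $\chi_{t,s}$ is a bijection of the fast points, and the bicharacteristics through them are tame. Corollary~\ref{cor_amp}, used in both time directions, gives \eqref{Im}. Now apply Propositions~\ref{prop_dual} and~\ref{prop_sh}.
\end{proof}

If $a_1$ is homogeneous, its Hamiltonian field induces a vector field $V_\eps(t,\cdot)$ on $\M$. Let $\hat\chi_{t,\eps}$ be its flow from time $0$ to time $t$. For fixed $t$, define the closed relation
\[
\cC_t=\Big\{\lim_{j\to\infty}\big(\hat\chi_{t,\eps_j}(\zeta_j),\zeta_j\big):\ \eps_j\to0,\ \zeta_j\in\M\Big\}\subseteq\M\times\M.
\]

\begin{corollary}\label{cor_WF}
Let $a_1$ be homogeneous, assume $(W)$ and $(F)$, and let $u$ solve \eqref{CP} with $u_0\in\Gc(\R^n)$.
\begin{itemize}
\item[(i)] $\WF u(t)\subseteq\cC_t\circ\WF u_0$.
\item[(ii)] For every $(\zeta,\zeta')\in\cC_t$ there is $u_0\in\Gc(\R^n)$ with $\WF u_0=\{\zeta'\}$ and $\zeta\in\WF u(t)$. So no smaller relation has property (i).
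\item[(iii)] If $\hat\chi_{t,\eps}$ converges locally uniformly to a map $\hat\chi_t$, injective or not, then
\[
\WF u(t)=\hat\chi_t(\WF u_0).
\]
\end{itemize}
\end{corollary}
\begin{proof}
(i) Let $z\in\WFp\,u_0$ and $[\chi_{t,0}z]\to\zeta$. Along a witness, the base point of $z$ approaches the support of $u_0$. So $[z]$ converges on a subsequence to some $\zeta'$. Then $\zeta'\in\WF u_0$ by Proposition~\ref{prop_sh}, and $(\zeta,\zeta')\in\cC_t$. The set $\cC_t\circ\WF u_0$ is closed because $\WF u_0$ is compact. Theorem~\ref{th_prop} gives the inclusion.

(ii) Let $\eps_j,\zeta_j$ be as in the definition of $\cC_t$. Choose $z_j$ with $[z_j]=\zeta_j$ and frequency of modulus $1/\eps_j$, and fix $0\ne g\in\Cc$. Put $u_0=\T_{z_j}g$ for $\eps=\eps_j$ and $u_0=0$ otherwise. Inspection of the support and the Fourier transform gives $\WF u_0\subseteq\{\zeta'\}$. Every fast point through the $z_j$ lies in $\WFp\,u_0$. Hence $\zeta'\in\WF u_0$, and $\zeta\in\WF u(t)$ by Theorem~\ref{th_prop}.

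(iii) Here $\cC_t$ is the graph of the continuous map $\hat\chi_t$, so (i) gives one inclusion. If $z\in\WFp\,u_0$ and $[z]\to\zeta'$, then $[\chi_{t,0}z]\to\hat\chi_t(\zeta')$, and this point lies in $\WF u(t)$. Such $\zeta'$ are dense in $\WF u_0$.
\end{proof}

\begin{remark}
In \cite[Theorem 4.10]{GO14} the flows are the identity outside a fixed compact subset of $\M$, and the inverse flows converge to a bijection. By compactness the forward flows then converge uniformly to its inverse. So (iii) shows that the inclusion proved there is always an equality. For transport equations, (i) is of the same kind as Haller's bound \cite{Ha09}.
\end{remark}

\subsection{Necessity of the condition on the flow}

\begin{theorem}\label{th_nec}
Let $a_1$ be homogeneous and assume $(W)$. The following are equivalent:
\begin{itemize}
\item[(i)] $(F)$ holds;
\item[(ii)] \eqref{exact} holds for all nets of times $s,t$ and all $v\in\G_{2,2}(\R^n)$.
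\end{itemize}
If $A$ is a differential operator, they are also equivalent to:
\begin{itemize}
\item[(iii)] $U(t,s)$ maps $\G^\infty_{2,2}(\R^n)$ into itself for all nets of times $s,t$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorems~\ref{th_prop} and~\ref{th_wp} show that (i) implies (ii) and (iii). Assume now that $(F)$ fails.

\emph{Failure of (ii).} We work with the homogeneous extension of $a_1$ to $\xi\ne0$, and with $|\xi|$ in place of $\la{\xi}$ in the norms. This does not affect trajectories in $|\xi|\ge1$, and changes the norms there by a bounded factor only. For an interval $I'\subseteq I$, let $m(I')$ be the supremum of $\|d\chi_{t,s}(z)\|$ over $s,t\in I'$ and all $z$. By homogeneity $d\chi_{t,s}$ maps $(0,\eta)$ to $(0,\xi_{t,s})$, so $(|\xi_{t,s}|/|\eta|)^{\pm1}\le m(I')^2$. Thus $m(I)\preceq1$ would imply $(F)$.

Consequently $m(I)>\eps^{-\delta}$ for some $\delta>0$ along a sequence $\eps_j\to0$, to which we restrict $\eps$. For fixed $\eps$, $m(I')$ is continuous in the endpoints by Gronwall's inequality, and it equals $1$ if $I'$ is a point. Choose $I'$ with $m(I')=\eps^{-\delta}$. Then choose $s,t\in I'$ and $z$ with $\|d\chi_{t,s}(z)\|\ge\eps^{-\delta}/2$. By homogeneity we may give $z$ a frequency of modulus $\eps^{-M}$, with $M$ as large as we please. Put $z_1=\chi_{t,s}z$.

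The proof of Lemma~\ref{lem_flow}, carried out on $I'$, bounds the second derivatives of the flow in the coordinates $(x,\eps^M\xi)$ by $\eps^{-C}$, with $C$ independent of $M$. So on the ball $|z_1'-z_1|_{z_1}\le1$, the map $\chi_{s,t}$ differs from its linearisation by $O(\eps^{M/2-C'})$ in the norm $|\cdot|_z$, with $C'$ independent of $M$. Fix $M$ large. Since $\|d\chi_{s,t}(z_1)\|=\|d\chi_{t,s}(z)\|$, this ball contains a point $z_1'$ such that $z'=\chi_{s,t}z_1'$ satisfies
\[
\tfrac14\eps^{-\delta}\le|z'-z|_z\le2\eps^{-\delta}.
\]
Let $v=\T_zg$ with $0\ne g\in\Cc$. For $\eps$ outside the sequence, put $v=0$ and $s=t$, and let all four points equal one fast point. Then $v\in\G_{2,2}$ and $z\in\WFp\,v$. On the other hand $z'\notin\WFp\,v$. Indeed, $\T_z^{-1}\T_{z'}$ is a dilation by a factor tending to $1$, composed with a phase space translation of length $|z'-z|_z$, and so $\la{v,\T_{z'}f}$ is negligible for bounded $f$.

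If (ii) held, we would have $z_1\in\WFp\,U(t,s)v$. As $\T_{z_1'}^{-1}\T_{z_1}$ preserves bounded nets, also $z_1'\in\WFp\,U(t,s)v$. Then (ii) gives $z'\in\WFp\,v$, a contradiction.

\emph{Failure of (iii).} Now $U(t,s)v=b\cdot(v\circ\gamma)$ with $\gamma=\gamma_{s,t}$ and a function $b$ independent of $v$. By Remark~\ref{rem_hyp}(c), $\sup|d\gamma_{s,t}|$ is not slow scale. As above, along a sequence $\eps_j$ we find intervals on which this supremum equals $\eps^{-\delta}$. We also find times $s,t$ in them, points $x_0$ and fixed indices $p,q$ with $|\partial_p\gamma_q(x_0)|\ge\eps^{-\delta}/2n$. The bound $(W)$ for $U(s,t)$ gives
\[
|b|\ge\eps^N|\det d\gamma|^{1/2}\ge\eps^{N+n\delta/2}.
\]
Split the sequence into infinitely many subsequences. On the $l$-th one put
\[
v(y)=\varphi(y-\gamma(x_0))\,(y_q-\gamma_q(x_0))^l,
\]
where $\varphi\in\Cc(\{|y|<1/2\})$ and $\varphi(0)=1$. Put $v=0$ for the other $\eps$. This net is bounded in every $H^k$. However, on the $l$-th subsequence
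\[
|\partial_p^l(U(t,s)v)(x_0)|=l!\,|b(x_0)|\,|\partial_p\gamma_q(x_0)|^l\ge(2n)^{-l}\eps^{N+n\delta/2-l\delta}.
\]
By the Sobolev embedding theorem, $U(t,s)v\notin\G^\infty_{2,2}$.
\end{proof}

\subsection{Operators of higher order}

The following is a Colombeau version of the theorem of Duistermaat and H\"ormander \cite{DH72}. It involves no Cauchy problem.

\begin{theorem}\label{th_high}
Let $m\ge1$ and $P=(p_m+p_{m-1})(x,D)$, with $p_m\in\Ssc m$ real and $p_{m-1}\in\Ssc{m-1}$. Let $u\in\G_{2,2}(\R^n)$, let $z=(x,\xi)$ be a fast point, and put $\lambda_0=\la{\xi}$.
\begin{itemize}
\item[(i)] If $z\notin\WFp\,Pu$ and $|p_m(z)|\ge\eps^{-\delta}\lambda_0^{m-1/2}$ for some $\delta>0$, then $z\notin\WFp\,u$.
\item[(ii)] Put $a_1=\lambda_0^{1-m}p_m$ and $a_0=\lambda_0^{1-m}p_{m-1}$. Suppose that the bicharacteristic of $a_1$ with $z(0)=z$ exists on $I$, is tame and satisfies \eqref{Im}. If none of the points $z(t)$, with $t$ a net in $I$, lies in $\WFp\,Pu$, then either all or none of them lie in $\WFp\,u$.
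\end{itemize}
\end{theorem}
\begin{proof}
(i) By Lemma~\ref{lem_Taylor}, $P^*\T_zf=p_m(z)\T_z(f-Ef)$ with $|Ef|_k\preceq\eps^\delta|f|_{k'}$. Hence
\[
\T_zf=p_m(z)^{-1}P^*\T_z\sum_{j<K}E^jf+\T_zE^Kf.
\]
Pair with $u$ and take $K$ arbitrarily large.

(ii) Along a tame curve, $a_1$ and $a_0$ satisfy the conclusions of Lemma~\ref{lem_Taylor} with orders $1$ and $0$. The adjoint of $A=\lambda_0^{1-m}P$ has the same form, and along the curve its subprincipal symbol differs from $\bar\sigma$ by a term of modulus $\preceq\lambda_0^{-1}$. Nothing else about the symbols was used in Propositions~\ref{prop_packet} and~\ref{prop_dual}. Apply the latter to the $t$-independent function $u$, with $h=-\lambda_0^{1-m}Pu$.
\end{proof}

If $P$ is a differential operator and the curve stays over a fixed compact set, we may multiply $u$ by a cut-off function. The theorem therefore applies in space-time to strictly hyperbolic equations of any order.

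\subsection{Flows which are not slow scale}

Let $a_1$ be homogeneous. In place of $(W)$ and $(F)$ we now assume
\begin{equation}\label{Lhyp}
\int_I\beta\,dt=o(\log\tfrac1\eps),\qquad\int_I\|A-A^*\|_{L^2\to L^2}\,dt=O(\log\tfrac1\eps),
\end{equation}
where $\beta(t)=\sup_{x,|\xi|=1}|\partial_xa_1|$. Second derivatives of $a_1$ need only be slow scale. Fix $t>0$. The \emph{defect} of a Lipschitz curve $\gamma:[0,t]\to\M$ is $\int_0^t|\dot\gamma-V_\eps(s,\gamma)|\,ds$. Let $\cC_t'$ be the closure of the set of limits of pairs $(\gamma_j(t),\gamma_j(0))$, where $\eps_j\to0$ and $\gamma_j$ has defect at most $\eps_j^\delta$, for some $\delta>0$ independent of $j$.

\begin{theorem}\label{th_pseudo}
Under \eqref{Lhyp}, problem \eqref{CP} with $u_0\in\Gc(\R^n)$ has a unique solution in $\G_{2,2}$, and
\[
\WF u(t)\subseteq\cC_t'\circ\WF u_0.
\]
\end{theorem}
\begin{proof}
We use H\"ormander's positive commutator method \cite{H71}. Let $\zeta_0\notin\cC_t'\circ\WF u_0$. Choose compact neighbourhoods $K_1$ of $\zeta_0$ and $K_0$ of $\WF u_0$ such that $K_1\times K_0$ misses $\cC'_t$.

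\emph{An escape function.} Let $d(s,\zeta)$ be the minimum of $1$ and of
\[
\inf_\gamma\Big(\operatorname{dist}(\gamma(0),K_0)+\int_0^s|\dot\gamma-V_\eps|\,ds'\Big),
\]
where $\gamma$ runs over the Lipschitz curves with $\gamma(s)=\zeta$. Appending a short fast geodesic to a curve shows that $d$ is $1$-Lipschitz in $\zeta$. Extending or truncating a curve shows that $d$ is Lipschitz in $s$ with constant $\sup|V_\eps|\preceq1$, and that it does not increase along the flow. So $\partial_sd+V_\eps\cdot\nabla d\le0$ almost everywhere. Put $r=\inf_{K_1}d(t,\cdot)$. Then $1/r\preceq1$, since otherwise compactness would produce a point of $\cC_t'$ in $K_1\times K_0$.

Extend $d$ and $V_\eps$ to $\xi\neq0$, invariantly under dilations. Mollify $d$ in $(x,\xi)$ at scale $\varrho$ and restrict to $\M$. The result $d_\varrho$ satisfies $|d_\varrho-d|\le C\varrho$ and $\partial_sd_\varrho+V_\eps\cdot\nabla d_\varrho\le\omega\varrho$. Take $\varrho=r/\omega'$ with a large slow scale net $\omega'$, and put $G=(d_\varrho-\omega\varrho s)/r$. Then $G$ does not increase along the flow, and
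\[
G(0,\cdot)\le\tfrac18\ \text{ on }K_0,\qquad G(t,\cdot)\ge\tfrac78\ \text{ on }K_1.
\]
All $\zeta$-derivatives of $G$ and of $\partial_sG$ are $\preceq1$. This is all the regularity in $s$ that we need.

\emph{The estimate.} For $k\in\frac12\N$ choose smooth non-decreasing functions $h_k$, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$, with $h_{k-1/2}=1$ near $\operatorname{supp}h_k$. Let $H_k(s)$ have the symbol $\psi(\xi)h_k(G(s,[x,\xi]))$, and put
\[
E_k=\exp\Big(-k\int_0^s\beta\Big)\la{D}^kH_k.
\]
The exponential and its inverse are $\preceq1$. The principal symbol $q_k\ge0$ of $E_k$ satisfies $\dot q_k\le0$ for $|\xi|\ge2$. We have
\[
\frac d{ds}\|E_ku\|^2\le\|A-A^*\|\,\|E_ku\|^2+2\operatorname{Re}\la{B_ku,u},\qquad B_k=E_k^*(\partial_sE_k+i[E_k,A]).
\]
The symbol of $B_k$ is $q_k\dot q_k$ modulo $\Ssc{2k-1}$. Moreover $B_k=H_{k-1/2}^*B_kH_{k-1/2}$ modulo an operator with symbol in $\Ssc{-\infty}$. The sharp G{\aa}rding inequality gives
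\[
\operatorname{Re}\la{B_ku,u}\le\omega\big(\|E_{k-1/2}u\|^2+\|u\|^2\big).
\]
Let $\nu(s)=\exp\int_0^s\|A-A^*\|$, a moderate net. Then $\|u(s)\|^2\le\nu(s)\|u_0\|^2$. By Gronwall's inequality and induction on $k$,
\begin{equation}\label{Ek}
\|E_ku(s)\|^2\preceq\nu(s)\Big(\|u_0\|^2+\sum_{j\le k}\|E_j(0)u_0\|^2\Big).
\end{equation}
The factor $\nu$ occurs only once. The same argument with $h_k\equiv1$, from any initial time and in both directions, bounds the propagator on every $H^k$. This gives existence and uniqueness.

\emph{Conclusion.} Take a properly supported operator $B$ of order $0$, independent of $\eps$, which is microlocally the identity near $\WF u_0$ and has microsupport in the interior of $K_0$. Then $(1-B)u_0\in\G^\infty_{2,2}$, and $E_j(0)B$ has its symbol in $\Ssc{-\infty}$. So the right-hand side of \eqref{Ek} is $O(\eps^{-N'})$ with $N'$ independent of $k$. Next take such an operator $B'$ which is elliptic at $\zeta_0$ and has microsupport in the interior of $K_1$. Then $B'(1-H_k(t))$ has its symbol in $\Ssc{-\infty}$ for every $k$. Hence $B'u(t)\in\G^\infty_{2,2}$, and $\zeta_0\notin\WF u(t)$.
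\end{proof}

\subsection{Examples}

\begin{example}{\bf A jump in the velocity.}
Let $D_tu=-\tanh(\omega x)D_xu$ on $\R$, where $\omega\to\infty$ and $\omega=o(\log\frac1\eps)$. Then $(W)$ and $(F)$ hold, and
\[
\sinh(\omega x_t)=\e^{\omega t}\sinh(\omega y).
\]
Fix $t>0$ and $|x^*|<t$, and choose $y_\eps$ so that $x_t=x^*$; then $y_\eps\to0$. Let $u_0=\eps^{-1}\rho((x-y_\eps)/\eps)$, where $\rho\in\Cc$ has integral $1$. Theorem~\ref{th_prop} gives
\[
\WF u_0=\{0\}\times\{\pm1\},\qquad\WF u(t)=\{x^*\}\times\{\pm1\}.
\]
Since $x^*$ was arbitrary, $\WF u_0$ does not determine $\WF u(t)$.

For $t<0$ the flow converges uniformly to the non-injective map $y\mapsto\operatorname{sgn}(y)\max(|y|-|t|,0)$, and Corollary~\ref{cor_WF}(iii) applies. Neither case is covered by \cite[Theorem 4.10]{GO14}.

If instead $\omega=\log\frac1\eps$, then $(W)$ holds but $(F)$ fails. Let $u_0\in\Cc$ equal $x$ near $0$, and let $t<0$. The net $u(t)$ is bounded, and $\partial_xu(t,0)=\eps^{-|t|}$. By interpolation, a bounded net in $\G^\infty$ has slow scale derivatives, so $u(t)$ is singular at $0$. Thus $o(\log\frac1\eps)$ cannot be replaced by $O(\log\frac1\eps)$ in Remark~\ref{rem_hyp}(c).
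\end{example}

\begin{example}{\bf A half-wave equation in a rough medium.}
Let $a_1=c_\eps(t,x)|\xi|$ for $|\xi|\ge1$, where $c_\eps$ is a bounded real function $c_0$ mollified at scale $1/\omega$.

If $\omega=\log\log\frac1\eps$ and $a_0=0$, then every seminorm of $a_1$ is $o(\log\frac1\eps)$. So Corollary~\ref{cor_par} and Theorem~\ref{th_prop} apply to every bounded measurable $c_0$. If $c_0$ is positive and jumps across a curved interface, rays may focus. If $c_0$ oscillates on all small scales, they may focus after times tending to $0$. The phase \eqref{phase} is unaffected.

Now let $c_0$ and $\partial_xc_0$ be bounded and uniformly continuous, and let $\omega\to\infty$ be \emph{any} slow scale net. Choose $a_0$ so that $A$ is the symmetric part of $a_1(t,x,D_x)$. Then \eqref{Lhyp} holds, and $V_\eps$ converges uniformly to the continuous field $V$ of $c_0|\xi|$. By Theorem~\ref{th_pseudo} and the Arzel\`a--Ascoli theorem, every point of $\WF u(t)$ is joined to $\WF u_0$ by an integral curve of $V$. These curves need not be unique. For distributional solutions with $C^r$-coefficients, $r>1$, compare \cite{R25}.
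\end{example}

\end{document}
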